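\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\Diss}{\mathcal D}
\newcommand{\M}{\mathsf M}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bF}{\mathbf F}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\bp}{\boldsymbol\varphi}
\newcommand{\eone}{\mathbf e_1}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title{Growing modes and nonlinear escape in a rotating Boussinesq strip:\\ a proof at the energy level}
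\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the linear and nonlinear instability theorems of Jiang and Wang for a rotating Boussinesq strip with mixed slip walls and two undiffused scalars. The growth rates are fixed points of the min--max values of a compact self-adjoint family. Stream functions supported in one thin rectangle give the pointwise criterion and infinitely many growing modes at once. In the nonlinear problem, the rearranged initial data result from transporting the equilibrium by the fastest mode from time $-\infty$. An energy estimate for the time-integrated velocity then reduces the comparison with that mode to one quadratic inequality for a space--time $L^4$ norm. No higher-order estimate of the solution and no spectral mapping theorem is used. Escape and the uniform energy gap at all weak balanced limits therefore hold for every solution in the energy class.
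\end{abstract}

{\small\noindent\textbf{Keywords.} Rotating Boussinesq system, Rayleigh--Taylor instability, quadratic pencil, weak solutions, balanced states.\par\smallskip
\noindent\textbf{MSC 2020.} 35B35, 35Q35, 47A56, 76E20.}

\tableofcontents

\section{Introduction}

\subsection{Partial dissipation and the problem of instability}

In a rotating stratified fluid that is uniform in the meridional direction, density and meridional velocity drive a flow in the zonal--vertical plane. We consider the case in which viscosity acts on this planar flow alone. The two scalars are then rearranged without being smoothed, while the mechanical energy decreases.

Jiang and Wang \cite{JW} determined when a balanced state of this system has a growing mode, and showed that such a mode leads to nonlinear escape. The linear half of their instability result is \cite[Theorem~3.1]{JW}: a pointwise criterion and an exact count of the growing spectrum. The nonlinear half is \cite[Theorem~3.15]{JW}: an exact rearrangement of the equilibrium follows the fastest mode to a fixed amplitude and loses a fixed amount of energy for good. We prove both halves in full, without using any result of \cite{JW}. The other topics of that paper, including the Weyl law, strong well-posedness, optimal transport and decay rates, are not treated here.

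\subsection{Relation to earlier work}

The model, the statements and the choice of initial data are those of \cite{JW}, as is the elimination of the scalars that leads to a quadratic pencil. The linear proof there uses the analytic Fredholm theorem, a family of unbounded forms, and oscillating trial fields on disjoint balls. The nonlinear proof rests on global strong solutions and on the spectral mapping theorem for analytic semigroups. Its bootstrap successively controls the acceleration, the $H^2$ norm of the velocity, the accumulated strain through an $L^4$ Stokes estimate, and the $H^1$ norm of the scalars. A separate second-variation formula gives the initial energy.

Guo and Tice \cite{GT} found viscous growth rates as fixed points of a variational problem, and used the inequality satisfied by the largest rate to bound linear solutions. Lemma~\ref{lem:forced} is a version of their growth bound with a force in the dual energy space. The method was developed further in \cite{JJ,JJZ}, in the second paper with the Lagrangian displacement as unknown. Lafitte and Nguyen \cite{LN} obtained sequences of growth rates from compact self-adjoint operators, and general min--max principles for operator functions are in \cite{EL}. Cheng, Lin and Wang \cite{CLW} use the damping form as inner product, as we do. Their index theorem assumes finitely many unstable directions, which fails here.

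The passage from a dominant mode to nonlinear instability by a continuity argument goes back to Guo and Strauss \cite{GS}. For the Navier--Stokes equations, Friedlander, Pavlovi\'c and Shvydkoy \cite{FPS} absorb the derivative in the nonlinearity by parabolic smoothing. Starting at time $-\infty$ is the usual way to construct unstable trajectories; see for example \cite{ABC}.

\subsection{Main results and methods}

In the inner product defined by the dissipation, a growth rate is a number $s>0$ that is an eigenvalue of a compact self-adjoint operator $K_s$. The min--max values of $K_s$ do not increase with $s$, so each has exactly one fixed point. This gives the criterion, the largest rate and the count together. The Poincar\'e inequality in a thin rectangle supplies an infinite-dimensional space of unstable directions.

The obstacle in the nonlinear problem is the term $\bu\cdot\nabla q$, where $q$ is the scalar pair. It loses a derivative that the scalar equation does not restore. However, $q$ acts on the velocity only as a force, and viscosity allows a force in the dual of $H^1$. We therefore integrate the scalar equation in time and insert it into the weak momentum equation, where the derivative falls on the test field. The quadratic terms are then controlled by $L^4$ norms. With $\eta=\epsilon e^{\lambda_*t}$, a weighted space--time integral $\Phi$ of $|\bu|^4$ satisfies
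\[
 \Phi\le C_0(\eta^4+\Phi^2),
\]
and this inequality is the whole bootstrap. Extending the solution to negative times lets the same estimate produce the expansions of the initial data and of their energy.

Sections~\ref{sec:model}--\ref{sec:transport} contain the setting, the statements and the energy identity. The linear and nonlinear proofs occupy Sections~\ref{sec:linear} and~\ref{sec:nonlinear}. Appendix~\ref{sec:stokes} gives the regularity of the modes.

\section{The model and its steady states}\label{sec:model}

\subsection{Affine meridional backgrounds}

Let $\T=\R/2\pi\mathbb Z$ and $\Omega=\T\times(0,h)$, with $x$ represented in $(-\pi,\pi)$. Fix $\nu,\alpha,f>0$ and $a_0,a_1\in\R$. The potential $\Psi$ and the background density $\rho_s$ are smooth on $\overline\Omega$ and even in $x$, and
\[
 \nabla\rho_s=\delta\nabla\Psi,\quad \delta\in L^\infty(\Omega),\qquad
 v_s=a_0x+a_1,\qquad \beta=f+a_0 .
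\]
For a planar velocity $\bu=(u,w)$ and a scalar perturbation $q=(\rho,v)$, put
\[
 Bq=fv\eone-\rho\nabla\Psi,\qquad G\bu=-(\bu\cdot\nabla\rho_s,\ \beta u).
\]
Perturbations of the steady state $(\rho_s,v_s)$ solve
\begin{equation}\label{eq:system}
 q_t+\bu\cdot\nabla q=G\bu,\qquad
 \bu_t+\bu\cdot\nabla\bu-\nu\Delta\bu+\nabla p=Bq,\qquad \nabla\cdot\bu=0,
\end{equation}
with the wall conditions
\begin{equation}\label{eq:walls}
 w|_{z=0,h}=0,\qquad u_z|_{z=h}=0,\qquad (u_z-\alpha u)|_{z=0}=0 .
\end{equation}
Throughout, $\rho,w,p$ are even in $x$ and $u,v$ are odd. Thus $u$ vanishes on the vertical sides of the half cells $\Omega_\pm=\Omega\cap\{\pm x>0\}$. The linear system is \eqref{eq:system} without the two advection terms. The product of the couplings is the symmetric matrix
\begin{equation}\label{eq:M}
 \M=BG=\nabla\rho_s\otimes\nabla\Psi-f\beta\,\eone\otimes\eone .
\end{equation}

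A curl-free $L^2$ field with the velocity parity is the gradient of an even periodic $H^1$ function, since its horizontal component has mean zero. In particular $\rho_s\nabla\Psi=-\nabla p_s$ with $p_s$ periodic. We call $q$ \emph{balanced} if $Bq$ is such a gradient.

\subsection{Notation}

We write $(\cdot,\cdot)$ for the $L^2$ product and $\|\cdot\|_m$ for the $L^m$ norm. Let $\V$ be the space of solenoidal $H^1$ fields with the velocity parity and $w|_{z=0,h}=0$. We give it the inner product $\langle\cdot,\cdot\rangle$ with norm
\[
 \|\bu\|_\V^2=\nu\Diss(\bu),\qquad \Diss(\bu)=\|\nabla\bu\|_2^2+\alpha\|u(\cdot,0)\|_{L^2(\T)}^2 .
\]
This norm is equivalent to the $H^1$ norm by the Poincar\'e and trace inequalities. Ladyzhenskaya's inequality reads
\begin{equation}\label{eq:lady}
 \|\bu\|_4^4\le C\|\bu\|_2^2\|\bu\|_\V^2 .
\end{equation}
The elements of $\V$ are the fields $\nabla^\perp\psi=(-\psi_z,\psi_x)$ with $\psi\in H^2\cap H^1_0$ odd in $x$; take $\psi=-\int_0^zu$. Sine expansion of $\psi$ shows that smooth fields are dense in $\V$.

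Let $\mathcal H$ be the $L^2$ closure of $\V$, let $\mathbb P$ be the orthogonal projection onto it, and let $\mathcal Q$ be the space of $L^2$ scalar pairs with the stated parity. Define $J:L^2\to\V$ by
\[
 \langle J\bF,\bp\rangle=(\bF,\bp)\qquad(\bp\in\V).
\]
The Stokes operator is given by $\nu A=(J|_{\mathcal H})^{-1}$, and the projected linear generator on $\mathcal H\times\mathcal Q$ is
\[
 \mathcal L(\bu,q)=(-\nu A\bu+\mathbb PBq,\ G\bu),\qquad D(\mathcal L)=D(A)\times\mathcal Q .
\]
By Lemma~\ref{lem:stokes}, its eigenvectors are exactly the normal modes of the linear system with \eqref{eq:walls}. Spaces are complexified when spectra are discussed. Finally, set
\begin{align*}
 E_2(\bu)&=(\M\bu,\bu)=\int_\Omega\bigl(\delta|\bu\cdot\nabla\Psi|^2-f\beta|u|^2\bigr),&
 Q_s(\bu)&=s^2\|\bu\|_2^2+s\|\bu\|_\V^2-E_2(\bu),\\
 \mathcal P(q)&=\tfrac12\|v_s+v\|_2^2+\int_\Omega(\rho_s+\rho)\Psi,&
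 E_{\rm mech}&=\tfrac12\|\bu\|_2^2+\mathcal P(q),\qquad E_s=\mathcal P(0).
\end{align*}

An \emph{energy solution} of \eqref{eq:system}--\eqref{eq:walls} is a pair with
\[
 \bu\in L^\infty(0,T;\mathcal H)\cap L^2(0,T;\V),\qquad q\in L^\infty(0,T;\mathcal Q\cap L^4)\qquad\text{for all }T<\infty,
\]
that satisfies, in time-integrated form with the prescribed initial values,
\begin{align}
 \tfrac{d}{dt}(\bu,\bp)+\langle\bu,\bp\rangle&=(Bq,\bp)+(\bu,\bu\cdot\nabla\bp)&&(\bp\in\V),\label{eq:weak-u}\\
 \tfrac{d}{dt}(q,\phi)&=(G\bu,\phi)+(q,\bu\cdot\nabla\phi)&&(\phi\in H^1(\Omega)^2).\label{eq:weak-q}
\end{align}
Strong solutions with bounded scalar data, such as those in \cite[Theorem~3.15]{JW}, belong to this class.

\section{Main results}\label{sec:results}

\subsection{Linear instability}

The first theorem describes the growing spectrum. Its proof is in Section~\ref{sec:pencil}.

\begin{theorem}\label{thm:linear}
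\leavevmode
\begin{enumerate}[(1)]
\item Every point of the spectrum of $\mathcal L$ with positive real part is a real, isolated, semisimple eigenvalue. For $s>0$, the number of eigenvalues above $s$, with algebraic multiplicity, is finite and equals
\begin{equation}\label{eq:count}
 N(s)=\max\{\dim L:\ L\subset\V\text{ a subspace},\ Q_s<0\text{ on }L\setminus\{0\}\}.
\end{equation}
\item There is a growing mode if and only if $E_2$ takes a positive value on $\V$. In that case the largest growth rate $\lambda_*$ is the only positive solution of
\begin{equation}\label{eq:largest}
 s^2+\inf_{\bu\in\V,\ \|\bu\|_2=1}\{\nu s\Diss(\bu)-E_2(\bu)\}=0 .
\end{equation}
Real velocities suffice in \eqref{eq:count} and \eqref{eq:largest}.
\item There is a growing mode if and only if $\mathbf n\cdot\M\mathbf n>0$ for some vector $\mathbf n$ at some point of $\Omega$. The growth rates then form an infinite sequence tending to zero.
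\item The condition in (3) holds if $\beta<0$. It holds for every $\beta$ if $\Psi$ is harmonic and nonconstant and $\delta$ is continuous and positive at an interior point.
\item If $\beta>0$ and $\delta\le\delta_0<0$, then $\sup_{t\ge0}\|e^{t\mathcal L}\|<\infty$ in the product $L^2$ norm.
\end{enumerate}
\end{theorem}

\subsection{Global solutions and nonlinear escape}

The next proposition provides the solutions and the limits to which the escape theorem refers. Both results are proved in Section~\ref{sec:nonlinear}.

\begin{proposition}\label{prop:global}
All data in $\mathcal H\times(\mathcal Q\cap L^4)$ admit an energy solution. Every energy solution is bounded in $L^2$ and satisfies $\|\bu(t)\|_2\to0$. Every weak $L^2$ accumulation point of $q(t)$ as $t\to\infty$ is balanced.
\end{proposition}

\begin{theorem}\label{thm:escape}
Suppose the condition in Theorem~\ref{thm:linear}(3) holds. Let $Y_*=(\bu_*,q_*)$ be a real mode with rate $\lambda_*$ and $\|Y_*\|_2=1$, and let $X_\tau$ be the flow of $\bu_*/\lambda_*$. With $Z_s=(\rho_s,v_s+fx)$, prescribe
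\begin{equation}\label{eq:data}
 \bu(0)=\epsilon\bu_*,\qquad Z_s+q(0)=Z_s\circ X_{-\epsilon}.
\end{equation}
On each half cell, $Z_s+q(0)$ has the joint distribution of $Z_s$. There are constants $\theta,C,c_*,d_*>0$ such that the following holds for all small $\epsilon>0$ and every energy solution $Y=(\bu,q)$ with these data. Put $T_\epsilon=\lambda_*^{-1}\log(\theta/\epsilon)$.
\begin{enumerate}[(1)]
\item The solution follows the mode,
\begin{equation}\label{eq:approx}
 \|Y(t)-\epsilon e^{\lambda_*t}Y_*\|_2\le C\epsilon^2e^{2\lambda_*t}\qquad(0\le t\le T_\epsilon),
\end{equation}
and $\|\bu(T_\epsilon)\|_2\ge c_*$. Hence the equilibrium is nonlinearly unstable in the product $L^2$ norm.
\item The energy satisfies
\begin{gather}
 E_{\rm mech}(0)=E_s-\frac{\nu}{2\lambda_*}\Diss(\bu_*)\,\epsilon^2+O(\epsilon^3),\label{eq:initial}\\
 \nu\int_0^{T_\epsilon}\Diss(\bu)\,dt\ge2d_*,\qquad E_{\rm mech}(t)\le E_s-d_*\quad(t\ge T_\epsilon).\label{eq:release}
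\end{gather}
\item Every weak $L^2$ accumulation point $q_\infty$ of $q(t)$ as $t\to\infty$ is balanced and obeys $\mathcal P(q_\infty)\le E_s-d_*$ and $\|q_\infty\|_2\ge d_*/C$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~3.15]{JW}, where the solution is strong and the remainder in \eqref{eq:initial} is $o(\epsilon^2)$. Since it applies to all energy solutions, their uniqueness is not needed, and we do not assert it.

\section{Transport estimates and mechanical energy}\label{sec:transport}

\subsection{Transport estimates}

We use the theory of DiPerna and Lions \cite[Section~II]{DL} in the following form. Let $m\in\{2,4\}$, $\bu\in L^1(t_0,t_1;\V)$ and $g\in L^1(t_0,t_1;L^m)$. For each initial value in $L^m$, the equation $r_t+\bu\cdot\nabla r=g$, understood as in \eqref{eq:weak-q}, has exactly one solution in $L^\infty(t_0,t_1;L^m)$. This solution is continuous in $L^m$ and satisfies
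\begin{equation}\label{eq:transport}
 \tfrac{d}{dt}\tfrac12\|r\|_2^2=(g,r),\qquad
 \|r(t)\|_m\le\|r(t_0)\|_m+\int_{t_0}^t\|g\|_m\,ds .
\end{equation}
The walls cause no difficulty. Reflecting $u,r,g$ evenly and $w$ oddly across them gives the same equation on a torus, with a solenoidal $H^1$ velocity.

We also use Lions' lemma \cite[Chapter~III, Lemma~1.2]{Temam}: if $\by\in L^2(0,T;\V)$ and $\by_t\in L^2(0,T;\V')$, then $\by\in C([0,T];\mathcal H)$ and $\frac{d}{dt}\|\by\|_2^2=2\by_t[\by]$. Square brackets denote the action of $\V'$ on $\V$. By \eqref{eq:lady}, the velocity of an energy solution lies in $L^4(0,T;L^4)$, so the lemma applies to it.

\subsection{Mechanical energy and dissipation}

\begin{lemma}\label{lem:energy}
If $(\bu,q)$ has the regularity of an energy solution and satisfies \eqref{eq:weak-q} on a time interval, then on that interval
\begin{equation}\label{eq:work}
 \tfrac{d}{dt}\mathcal P(q)=-(Bq,\bu).
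\end{equation}
Consequently every energy solution satisfies
\begin{equation}\label{eq:energy}
 E_{\rm mech}(t)+\int_0^t\|\bu\|_\V^2\,ds=E_{\rm mech}(0).
\end{equation}
\end{lemma}

\begin{proof}
Since $v$ is odd, $\mathcal P(q)=E_s+\frac12\|v\|_2^2+a_0(x,v)+(\Psi,\rho)$. By \eqref{eq:transport} and \eqref{eq:weak-q},
\[
 \tfrac{d}{dt}\tfrac12\|v\|_2^2=-\beta(u,v),\qquad
 \tfrac{d}{dt}(x,v)=(u,v),\qquad
 \tfrac{d}{dt}(\Psi,\rho)=(\rho\nabla\Psi,\bu).
\]
The sources contribute nothing to the last two identities, because $x\eone=\nabla(x^2/2)$ and $\Psi\nabla\rho_s=\nabla(\rho_s\Psi+p_s)$ are gradients of periodic $H^1$ functions. To justify the test function $x$, cut it off linearly in $S_k=\{|x|>\pi-1/k\}$. Since $u=0$ at $x=\pm\pi$, the additional flux is at most
\[
 Ck\|v\|_2\|u\|_{L^2(S_k)}\le C\|v\|_2\|u_x\|_{L^2(S_k)},
\]
which tends to zero in $L^1$ in time. Summing gives \eqref{eq:work}, as $\beta-a_0=f$. Testing \eqref{eq:weak-u} with $\bu$ gives $\frac{d}{dt}\frac12\|\bu\|_2^2+\|\bu\|_\V^2=(Bq,\bu)$, and \eqref{eq:energy} follows.
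\end{proof}

\section{Linear instability}\label{sec:linear}

\subsection{The compact operator pencil}\label{sec:pencil}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The operator $K_\lambda=J(\M-\lambda^2)$ is compact on $\V$ by Rellich's theorem, and it is self-adjoint for real $\lambda$. For $\lambda\ne0$, the equation $(\lambda-\mathcal L)(\bu,q)=(\bF,r)$ is equivalent to
\begin{equation}\label{eq:resolvent}
 (\lambda-K_\lambda)\bu=J(\lambda\bF+Br),\qquad q=\lambda^{-1}(G\bu+r).
\end{equation}
By the Fredholm alternative, $\lambda$ lies in the spectrum exactly when $\mathcal N_\lambda=\ker(\lambda-K_\lambda)$ is nontrivial. For $\bu\in\mathcal N_\lambda$ we have $Q_\lambda(\bu)=\langle(\lambda-K_\lambda)\bu,\bu\rangle=0$. The imaginary part of this identity is
\[
 \operatorname{Im}\lambda\,\bigl(2\operatorname{Re}\lambda\,\|\bu\|_2^2+\|\bu\|_\V^2\bigr)=0,
\]
so the spectrum in the open right half-plane is real.

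For $s>0$, \eqref{eq:resolvent} shows that the range of $s-\mathcal L$ is the closed space of pairs with $(s\bF+Br,\bp)=0$ for all $\bp\in\mathcal N_s$. An eigenvector $(\bu,q)$ satisfies
\[
 (s\bu+Bq,\bp)=2s(\bu,\bp)+\langle\bu,\bp\rangle,
\]
and the right side is an inner product on the finite-dimensional space $\mathcal N_s$. Hence $\mathcal H\times\mathcal Q$ is the direct sum of the kernel and the range of $s-\mathcal L$. Every positive eigenvalue $s$ is thus semisimple, with multiplicity $\dim\mathcal N_s$.

\step{The rates as fixed points.}
For $s\ge0$ and $j\ge1$ let
\[
 \mu_j(s)=\sup_{\dim L=j}\ \min_{\bu\in L,\ \|\bu\|_\V=1}\bigl\{E_2(\bu)-s^2\|\bu\|_2^2\bigr\}
\]
be the min--max values of $K_s$. They are nonnegative and decrease to zero as $j\to\infty$. The positive ones list the positive eigenvalues of $K_s$ with multiplicity. Real subspaces suffice because $K_s$ is real. The formula shows that $\mu_j$ is continuous and nonincreasing in $s$, so it has exactly one fixed point $\lambda_j$, and $0\le\lambda_j\le\mu_j(0)\to0$.

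For $s>0$ we get $\dim\mathcal N_s=\#\{j:\mu_j(s)=s\}=\#\{j:\lambda_j=s\}$. The positive $\lambda_j$ are therefore the growth rates, with multiplicity. Moreover, for every $s\ge0$,
\begin{equation}\label{eq:key}
 \lambda_j>s\iff\mu_j(s)>s\iff Q_s\text{ is negative definite on some $j$-dimensional subspace}.
\end{equation}
For $s>0$ this completes (1). For $s=0$ and $j=1$ it is the criterion in (2). If $\lambda_*=\lambda_1>0$, the case $s=\lambda_*$, $j=1$ gives
\begin{equation}\label{eq:nonneg}
 Q_{\lambda_*}\ge0\quad\text{on }\V,
\end{equation}
with equality on $\mathcal N_{\lambda_*}$. So $\lambda_*$ solves \eqref{eq:largest}, whose left side is strictly increasing in $s$.

\step{The pointwise criterion.}
If $\M\le0$ everywhere, then $E_2\le0$ and no mode grows. Otherwise, by continuity and reflection symmetry, some unit vector $\mathbf n$ is a positive direction at a point of $\Omega_+$. Take Cartesian coordinates $(y_1,y_2)$ at that point with first axis $\mathbf n$. On a small square $[0,b]^2\subset\Omega_+$, Young's inequality gives $\xi\cdot\M\xi\ge c\xi_1^2-C\xi_2^2$ with $c>0$. Fix $0\ne\chi\in C_c^\infty(0,b)$. For $\tau<b$ and any $\phi\in C_c^\infty(0,\tau)$, extend $\psi=\chi(y_1)\phi(y_2)$ by zero to $\Omega_+$ and then oddly to $\Omega$. With norms in $L^2(\R)$, the inequality $\|\phi\|\le\tau\|\phi'\|$ yields
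\[
 \tfrac12E_2(\nabla^\perp\psi)\ge c\|\chi\|^2\|\phi'\|^2-C\|\chi'\|^2\|\phi\|^2
 \ge\bigl(c\|\chi\|^2-C\tau^2\|\chi'\|^2\bigr)\|\phi'\|^2 .
\]
For small $\tau$, the form $E_2$ is thus positive definite on an infinite-dimensional space. By \eqref{eq:key} with $s=0$, all $\lambda_j$ are positive. This proves (3).

\step{Special backgrounds.}
On $x=0$ we have $\Psi_x=0$, so $\M_{11}=-f\beta$ is positive there when $\beta<0$. If $\Psi$ is harmonic and nonconstant, then $\Psi_z\not\equiv0$, since a periodic harmonic function of $x$ alone is constant. By analyticity $\Psi_z\ne0$ almost everywhere, so $\M_{22}=\delta\Psi_z^2$ is positive somewhere in any ball on which $\delta>0$. This proves (4).

In (5), $\mathcal L$ generates a semigroup because it is a bounded perturbation of $(\bu,q)\mapsto(-\nu A\bu,0)$. In the equivalent Hilbert norm with square $\|\bu\|_2^2+\int_\Omega(|\rho|^2/|\delta|+f|v|^2/\beta)$ the couplings cancel, and $\operatorname{Re}(\mathcal LY,Y)=-\|\bu\|_\V^2$. The semigroup is contractive in that norm.
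\end{proof}

\subsection{Growth under a rough force}

Inequality \eqref{eq:nonneg} is the only spectral bound needed in the nonlinear problem.

\begin{lemma}\label{lem:forced}
Let $\lambda=\lambda_*>0$ and $g\in L^2(0,T;\V')$. Suppose $\bz\in H^1(0,T;\V)$, $\bz_{tt}\in L^2(0,T;\V')$, $\bz(0)=\bz_t(0)=0$ and
\begin{equation}\label{eq:forced}
 \bz_{tt}[\bp]+\langle\bz_t,\bp\rangle-(\M\bz,\bp)=g[\bp]\qquad(\bp\in\V).
\end{equation}
Then for $0\le t\le T$, with $C$ independent of $T$,
\[
 \|\bz_t(t)\|_2^2+\int_0^te^{3\lambda(t-s)}\|\bz_t\|_\V^2\,ds\le C\int_0^te^{3\lambda(t-s)}\|g\|_{\V'}^2\,ds .
\]
\end{lemma}

\begin{proof}
Let $\sigma=5\lambda/4$. By \eqref{eq:nonneg}, $Q_\sigma\ge\frac\lambda4\|\cdot\|_\V^2$. In terms of $\by=\bz_t-\sigma\bz$ and the bilinear form of $Q_\sigma$, equation \eqref{eq:forced} reads
\[
 \by_t[\bp]+\sigma(\by,\bp)+\langle\by,\bp\rangle+Q_\sigma(\bz,\bp)=g[\bp].
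\]
Take $\bp=\by$ and note that $Q_\sigma(\bz,\by)=\frac12\frac{d}{dt}Q_\sigma(\bz)-\sigma Q_\sigma(\bz)$. For $W=\|\by\|_2^2+Q_\sigma(\bz)$, Young's inequality gives $W'+\|\by\|_\V^2\le\frac52\lambda W+\|g\|_{\V'}^2$. Hence
\[
 W(t)+\int_0^te^{3\lambda(t-s)}\bigl(\tfrac\lambda2W+\|\by\|_\V^2\bigr)\,ds\le\int_0^te^{3\lambda(t-s)}\|g\|_{\V'}^2\,ds .
\]
Since $\bz_t=\by+\sigma\bz$, we have $\|\bz_t\|_2^2\le CW$ and $\|\bz_t\|_\V^2\le C(W+\|\by\|_\V^2)$.
\end{proof}

\section{Nonlinear dynamics}\label{sec:nonlinear}

\subsection{Global solutions and scalar limit points}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Let $\V_n$ be spanned by the first $n$ eigenvectors of $A$. Impose \eqref{eq:weak-u} for $\bu_n,\bp\in\V_n$, with projected initial velocity and with the delayed force $Bq_n(t-1/n)$, where $q_n=q(0)$ for $t\le0$. Let $q_n$ solve \eqref{eq:weak-q} with velocity $\bu_n$. On successive intervals of length $1/n$, this is an ordinary differential equation with known force followed by a linear transport equation. Uniqueness for the latter preserves parity.

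Testing with $\bu_n$, and using \eqref{eq:transport} with $m=2$ and Gronwall's inequality, we bound $\bu_n$ in $L^\infty L^2\cap L^2\V$ on each $(0,T)$, uniformly in $n$. Then \eqref{eq:transport} with $m=4$ bounds $q_n$ in $L^\infty L^4$, and \eqref{eq:lady} bounds $\partial_t\bu_n$ in $L^2\V'$. By the Aubin--Lions lemma \cite[Chapter~III, Theorem~2.1]{Temam}, a subsequence of $\bu_n$ converges strongly in $L^2L^2$. Along a further subsequence, $q_n$ and its delay have the same weak-$*$ limit. The products $\bu_n\otimes\bu_n$ and $q_n\otimes\bu_n$ therefore converge weakly in $L^2L^2$ to the products of the limits, and we obtain an energy solution.

\step{Weak limits.}
For any energy solution, $\rho_s+\rho$ is transported without a source, so its $L^2$ norm is constant. Then \eqref{eq:energy} shows that $(\bu,q)$ is bounded in $L^2$ and $\bu\in L^2(0,\infty;\V)$. The function $\|\bu\|_2^2$ is integrable, and its derivative is at most $2(Bq,\bu)\le C$. It therefore tends to zero.

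For smooth $\bp\in\V$ put $b(t)=(Bq(t),\bp)$. Integrating \eqref{eq:weak-u} gives $\int_t^{t+1}b\,ds\to0$. Equation \eqref{eq:weak-q} with $\phi=B^{\mathsf T}\bp$ gives $|b'|\le C_{\bp}\|\bu\|_2\to0$. Thus $b(t)\to0$. For an accumulation point $q_\infty$, the field $Bq_\infty$ is then orthogonal to $\V$. By parity it is curl free, so $q_\infty$ is balanced.
\end{proof}

\subsection{Nonlinear escape and energy release}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
Write $\lambda=\lambda_*$ and $\eta(t)=\epsilon e^{\lambda t}$. Constants are independent of $\epsilon$, of $t$ and of the solution. The mode satisfies
\begin{equation}\label{eq:mode}
 \lambda q_*=G\bu_*,\qquad \lambda(\bu_*,\bp)+\langle\bu_*,\bp\rangle=(Bq_*,\bp)=\lambda^{-1}(\M\bu_*,\bp)\quad(\bp\in\V).
\end{equation}
Thus $\bu_*\ne0$, and Lemma~\ref{lem:stokes} gives $Y_*\in H^3\subset C^1(\overline\Omega)$. The flow $X_\tau$ is $C^1$, commutes with reflection, and preserves area and both half cells. This proves the assertion on joint distributions.

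\step{Extension to negative times.}
Since $\bu_*\cdot\nabla Z_s=-\lambda q_*$, we have
\[
 Z_s\circ X_{-\tau}-Z_s=\int_0^\tau q_*\circ X_{-s}\,ds .
\]
This function is periodic and $C^1$, has the scalar parity, and is $O(\tau)$ uniformly on $\Omega$. For $t\le0$ define
\[
 \bu(t)=\eta(t)\bu_*,\qquad q(t)=Z_s\circ X_{-\eta(t)}-Z_s ,
\]
which agrees with \eqref{eq:data} at $t=0$. Because $\eta'=\lambda\eta$, the pair $Z_s+q$ is transported by $\bu$. Hence \eqref{eq:weak-q} holds on all of $\R$, and $q\to0$ uniformly as $t\to-\infty$. The momentum equation will be used only for $t>0$. Set
\[
 \ell(t)=\int_{-\infty}^t\|\bu\|_4\,ds,\qquad
 \Phi(t)=\int_{-\infty}^te^{3\lambda(t-s)}\|\bu\|_4^4\,ds .
\]
The function $\Phi$ is finite, continuous and nondecreasing, and it equals $\lambda^{-1}\|\bu_*\|_4^4\,\eta^4$ for $t\le0$. By \eqref{eq:transport}, $\|q(t)\|_4\le C\ell(t)$.

\step{The displacement equation.}
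Let $\bU=\bu-\eta\bu_*$ and $\bz(t)=\int_{-\infty}^t\bU\,ds$. Both vanish for $t\le0$, and $\int_{-\infty}^t\bu\,ds=\lambda^{-1}\eta\bu_*+\bz$. Integrating \eqref{eq:weak-q} from $-\infty$ with $\phi=B^{\mathsf T}\bp$, and using $BG=\M$, we find
\[
 (Bq(t),\bp)=\bigl(\M(\lambda^{-1}\eta\bu_*+\bz),\bp\bigr)+\int_{-\infty}^t\bigl(q,\bu\cdot\nabla(B^{\mathsf T}\bp)\bigr)\,ds .
\]
Insert this into \eqref{eq:weak-u} and subtract $\eta$ times the second equation in \eqref{eq:mode}. For $t>0$ the result is \eqref{eq:forced}, with zero data and
\[
 g[\bp]=(\bu,\bu\cdot\nabla\bp)+\int_{-\infty}^t\bigl(q,\bu\cdot\nabla(B^{\mathsf T}\bp)\bigr)\,ds .
\]
Since $\|\bu\|_4=\ell'$ and $\|q\|_4\le C\ell$, H\"older's inequality gives $\|g\|_{\V'}\le C(\ell'^{\,2}+\ell^2)$. Young's inequality $4\ell^3\ell'\le2\lambda\ell^4+C\ell'^{\,4}$ gives
\[
 (e^{-3\lambda t}\ell^4)'+\lambda e^{-3\lambda t}\ell^4\le Ce^{-3\lambda t}\ell'^{\,4},
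\]
and $e^{-3\lambda t}\ell^4\to0$ as $t\to-\infty$. Therefore $\int_{-\infty}^te^{3\lambda(t-s)}\ell^4\,ds\le C\Phi(t)$. Lemma~\ref{lem:forced} now yields
\begin{equation}\label{eq:error}
 \|\bU(t)\|_2^2+\int_0^te^{3\lambda(t-s)}\|\bU\|_\V^2\,ds\le C\Phi(t)\qquad(t\ge0).
\end{equation}

\step{Comparison with the mode.}
By \eqref{eq:lady}, \eqref{eq:error} and the monotonicity of $\Phi$,
\[
 \int_0^te^{3\lambda(t-s)}\|\bU\|_4^4\,ds\le C\Phi(t)^2 .
\]
As $\bu=\eta\bu_*+\bU$, there is a constant $C_0$ with
\begin{equation}\label{eq:quadratic}
 \Phi(0)\le C_0\epsilon^4,\qquad \Phi\le C_0(\eta^4+\Phi^2)\quad(t\ge0).
\end{equation}
At a time when $\Phi=2C_0\eta^4$, this forces $4C_0^2\eta^4\ge1$. Choose $\theta\le1$ with $4C_0^2\theta^4<1$, and let $\epsilon<\theta$. By continuity, $\Phi<2C_0\eta^4$ on $[0,T_\epsilon]$. Thus $\|\bU\|_2\le C\eta^2$ and $\|\bu\|_2\le C\eta$ for all $t\le T_\epsilon$.

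The scalar error $r=q-\eta q_*$ tends to zero at $-\infty$ and solves
\[
 r_t+\bu\cdot\nabla r=G\bU-\eta\,\bu\cdot\nabla q_* .
\]
The right side has $L^2$ norm at most $C\eta^2$. By \eqref{eq:transport},
\begin{equation}\label{eq:scalar}
 \|q-\eta q_*\|_2\le C\eta^2\qquad(-\infty<t\le T_\epsilon),
\end{equation}
which proves \eqref{eq:approx}. Decreasing $\theta$ does not change $C$, so we may assume
\begin{equation}\label{eq:lower}
 \|\bu(t)\|_2\ge\tfrac12\|\bu_*\|_2\,\eta(t)\qquad(t\le T_\epsilon).
\end{equation}
Part (1) follows with $c_*=\frac12\theta\|\bu_*\|_2$, since $\|Y(0)\|_2\le C\epsilon$.

\step{Energy release and the limit points.}
Integrate \eqref{eq:work} over $(-\infty,0)$, and use \eqref{eq:scalar} and \eqref{eq:mode}:
\[
 \mathcal P(q(0))-E_s=-\int_{-\infty}^0\eta\,(Bq,\bu_*)\,dt
 =-\frac{\epsilon^2}{2\lambda}\bigl(\lambda\|\bu_*\|_2^2+\|\bu_*\|_\V^2\bigr)+O(\epsilon^3).
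\]
Adding the kinetic energy $\frac12\epsilon^2\|\bu_*\|_2^2$ gives \eqref{eq:initial}. In particular $E_{\rm mech}(0)\le E_s$ for small $\epsilon$. By \eqref{eq:lower} and the Poincar\'e inequality,
\[
 \int_0^{T_\epsilon}\|\bu\|_\V^2\,dt\ge c\,(\theta^2-\epsilon^2)\ge\tfrac34c\,\theta^2=:2d_*\qquad(\epsilon\le\theta/2),
\]
and \eqref{eq:energy} gives \eqref{eq:release}. The functional $\mathcal P$ is convex and continuous on $L^2$, hence weakly lower semicontinuous. An accumulation point therefore satisfies
\[
 E_s-d_*\ge\mathcal P(q_\infty)\ge E_s+(v_s,v_\infty)+(\Psi,\rho_\infty)\ge E_s-C\|q_\infty\|_2 .
\]
It is balanced by Proposition~\ref{prop:global}, and (3) follows.
\end{proof}

\section{Conclusions}

One quadratic form governs both halves of the instability theorem. Its negative index counts the growing modes, and its nonnegativity at the largest rate controls the nonlinear error. Derivatives fall only on test fields and on the fixed mode, so escape and the energy gap need no regularity of the solution beyond the energy class. The dimension enters the bootstrap through Ladyzhenskaya's inequality \eqref{eq:lady}, and this step does not carry over as it stands to three-dimensional perturbations.

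\appendix
\section{The Stokes problem with mixed slip walls}\label{sec:stokes}

\begin{lemma}\label{lem:stokes}
Let $k\in\{0,1\}$, and let $\bF\in H^k$ have the velocity parity. Then $\bu=J\bF$ belongs to $H^{k+2}$, satisfies \eqref{eq:walls}, and solves $-\nu\Delta\bu+\nabla p=\bF$ for an even periodic $p\in H^1$. Conversely, every solution of this problem in $\V\cap H^2$ equals $J\bF$.
\end{lemma}

\begin{proof}
The converse is an integration by parts. For the direct statement, scale to $\nu=1$ and write $\bu=\nabla^\perp\psi$. Sine expansion gives $(D^2\psi,D^2\phi)=(\Delta\psi,\Delta\phi)$ on $H^2\cap H^1_0$. So for odd $\phi$ in this space,
\[
 (\Delta\psi,\Delta\phi)=(\bF,\nabla^\perp\phi)-\alpha\int_\T\psi_z\phi_z\big|_{z=0}\,dx .
\]
Let $\omega\in H^1$ be the weak solution, odd in $x$, of
\[
 -\Delta\omega=\partial_xF_2-\partial_zF_1,\qquad \omega|_{z=h}=0,\qquad \omega|_{z=0}=-\alpha u=\alpha\psi_z .
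\]
By Green's formula, $(\omega,\Delta\phi)$ equals the same right side. Since $\Delta\phi$ ranges over all odd $L^2$ functions, $\Delta\psi=\omega$. Dirichlet regularity for the Laplacian gives $\psi\in H^3$. On the walls $\omega=-u_z$, which yields \eqref{eq:walls}. The field $\bF+\Delta\bu$ is curl free with the velocity parity, and so it equals $\nabla p$. If $k=1$, the source for $\omega$ is in $L^2$ and its boundary values are in $H^{3/2}$. Then $\omega\in H^2$ and $\psi\in H^4$.
\end{proof}

\end{document}
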